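\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem*{conj}{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\dd}{\,\mathrm{d}}

\begin{document}

\title[Quasi-analyticity of isospectral sets]{Quasi-analyticity of isospectral sets in McKean's problem on Hill's equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In 1978 H.~P.~McKean conjectured that the local Korteweg--de Vries vector fields span the tangent spaces of an isospectral set $M$ of smooth periodic potentials precisely when $M$ is a quasi-analytic class. We prove the conjecture, in every Sobolev norm $H^s$ with $s\ge-1$, whenever the closed spectral gaps do not have a positive density. This covers every simple spectrum. For an arbitrary spectrum we show that quasi-analyticity implies spanning if $s\le 0$, that spanning implies quasi-analyticity if $s>1/2$, and that both ranges are exact. Hence the unrestricted conjecture is false in each of these norms. We also characterize both properties by the gap lengths $\gamma_n$ alone. In particular, $M$ is quasi-analytic if and only if the linear class of mean-zero functions with Fourier coefficients $O(\gamma_n)$ is.
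\end{abstract}
\maketitle

\section{Introduction}

Let $\T=\R/\mathbb{Z}$. We write $C^\infty(\T)$ for the real smooth functions on $\T$, $H^s$ for the real Sobolev spaces on $\T$, and $\cP$ for the polynomials. A sequence is \emph{rapidly decreasing} if it is $O(n^{-k})$ for every $k$. The relation $a\asymp b$ means that $a/b$ lies between two positive constants.

For $q\in C^\infty(\T)$, the periodic and antiperiodic eigenvalues of Hill's operator $-\mathrm{d}^2/\mathrm{d}x^2+q$ satisfy
\[
\lambda_0<\lambda_1\le\lambda_2<\lambda_3\le\lambda_4<\dots,\qquad \lambda_{2n-1},\,\lambda_{2n}=\pi^2n^2+O(1).
\]
Adding a constant to $q$, we always assume that $\lambda_0=0$. The gaps, their lengths and the set of open gaps are
\[
G_n:=[\lambda_{2n-1},\lambda_{2n}],\qquad \gamma_n:=\lambda_{2n}-\lambda_{2n-1},\qquad \cN:=\{n\ge1 \mid \gamma_n>0\}.
\]
The \emph{isospectral set} $M$ consists of all potentials in $C^\infty(\T)$ with the same sequence $(\lambda_j)$. It is invariant under translations and under $q(x)\mapsto q(-x)$.

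\begin{thmx}[Hochstadt \cite{ho}, Marchenko--Ostrovskii \cite{mo}, Garnett--Trubowitz \cite{gt}]\label{tha}
A sequence of nonnegative numbers is the sequence of gap lengths of some $q\in C^\infty(\T)$ if and only if it is rapidly decreasing.
\end{thmx}

Let $y_1(x,z)$, $y_2(x,z)$ solve $-y''+qy=zy$ with $y_1=y_2'=1$ and $y_1'=y_2=0$ at $x=0$. Put
\[
\Delta(z):=y_1(1,z)+y_2'(1,z),\quad V(z):=y_1(1,z)-y_2'(1,z),\quad D(z):=y_2(1,z).
\]
The function $\Delta$ is the same for all $q\in M$. The zeros of $D$ are the Dirichlet eigenvalues $\mu_n\in G_n$, $n\ge1$.

\begin{thmx}[McKean--Trubowitz, 1976 \cite{mt}; see also \cite{tr,gt}]\label{thb}
The map $q\mapsto(\mu_n,V(\mu_n))_{n\in\cN}$ is a bijection of $M$ onto the product of the ovals
\[
\{(\mu,\eta)\in G_n\times\R \mid \eta^2=\Delta(\mu)^2-4\},\qquad n\in\cN .
\]
\end{thmx}

So $M$ is a torus, in general of infinite dimension. Its tangent space at $q$ is generated by the fields
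\[
Y_n:=(\varphi_n^2)',\qquad n\in\cN,
\]
where $\varphi_n$ is a real eigenfunction for $\lambda_{2n}$ with $\int_0^1\varphi_n^2\dd x=1$ (see \cite{mt}). The torus also carries the \emph{local} fields $X_j:=g_j'$, $j\ge1$, of the Korteweg--de Vries hierarchy. Here $g_j$ are the differential polynomials in $q$ given by Lenard's recursion
\[
g_0=1,\qquad g_{j+1}'=Jg_j,\qquad Jg:=-\tfrac14g'''+qg'+\tfrac12q'g .
\]
The linear span of the $X_j$ does not depend on the constants of integration, and it does not change when a constant is added to $q$.

\begin{definition}
Let $s\ge-1$. The local fields \emph{span in $H^s$} if, for every $q\in M$, the systems $\{X_j\}_{j\ge1}$ and $\{Y_n\}_{n\in\cN}$ have the same closed linear span in $H^s$.

A subset of $C^\infty(\T)$ is \emph{quasi-analytic} if any two of its members with the same Taylor series at some point are identical.
\end{definition}

The choice $s=0$ measures the fields in $L^2$. The choice $s=-1$ measures in $L^2$ the gradients $g_j$ and $\varphi_n^2$, modulo constants.

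When $\cN$ is finite, the local fields span (McKean and van Moerbeke \cite{mm}). For infinite $\cN$, McKean and Trubowitz \cite{mt} reduced the question to weighted polynomial approximation at the points $\lambda_{2n}$. Spanning holds if $q$ is real analytic, and it fails if $q\not\equiv0$ vanishes on an interval. If all gaps are open, a theorem of Koosis \cite{ko} shows that spanning requires $\sum n^{-2}\log\gamma_n=-\infty$. These facts led to the following conjecture, which we give in our own words.

\begin{conj}[McKean, 1978 \cite{mc}]
The local fields span if and only if $M$ is quasi-analytic.
\end{conj}

We know of no later progress on either implication. The comparison theorems for gap lengths and Fourier coefficients in \cite{dm,po} concern spaces with submultiplicative weights, whereas the conjecture imposes no regularity on $(\gamma_n)$. The answer turns out to be sensitive to the norm on the tangent space, so we treat all $s\ge-1$ together. Theorem~\ref{th1} characterizes the quasi-analytic sets $M$. Theorem~\ref{th2} proves the conjecture unless the closed gaps have a positive density. Corollary~\ref{cor2} and Theorem~\ref{th3} decide each implication, for each $s$, in general.

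Our method comes from Bernstein's approximation problem. For $w:\R\to[0,\infty)$, let $C^0_w$ be the space of continuous $g$ with $wg\to0$ at infinity, with the seminorm $\sup w|g|$.

\begin{thmx}[de Branges, 1959 \cite{db}; in this form, Sodin--Yuditskii \cite{sy}]\label{thc}
Let $w$ be upper semi-continuous with unbounded support, and let $x^kw(x)\to0$ as $|x|\to\infty$ for every $k$. If $\cP$ is not dense in $C^0_w$, then there is a transcendental real entire function $B$ of minimal exponential type whose zeros are simple, lie in $\{w>0\}$, and satisfy
\[
\sum_{B(\lambda)=0}\frac1{w(\lambda)|B'(\lambda)|}<\infty .
\]
\end{thmx}

Bakan and Prestin \cite[Lemmas 1 and 2]{bp} used this theorem to carry non-density from one weight to another. They pass to the function $B$, move its zeros, and check that $|B'|$ at the zeros loses at most a constant factor (see also \cite{lw} for this kind of stability). We apply their idea to the Dirichlet eigenvalues, which move through the gaps as $q$ runs over $M$. Our displacements need not be exponentially small, as theirs are, but our zeros are far apart. The estimate is therefore uniform over the torus, and this allows us to select a potential by a fixed point argument.

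Give $G:=\prod_{n\in\cN}G_n$ the product topology, and put $t^0:=(\pi^2n^2)_{n\in\cN}$ and $\cT:=G\cup\{t^0\}$. For $t\in\cT$, $S\subset\cN$ and $n\in S$ define
\[
B_{S,t}(z):=\prod_{m\in S}\Big(1-\frac z{t_m}\Big),\qquad
p_n(S):=\prod_{m\in S\setminus\{n\}}\Big|1-\frac{n^2}{m^2}\Big|,
\]
\begin{equation}\label{u}
u_n(S):=\frac{n}{\gamma_n\,p_n(S)} .
\end{equation}
We set $u_n(S):=0$ for $n\in\cN\setminus S$. The sequence $u(S)$ depends only on $S$ and the gap lengths.

\begin{lemma}\label{lm1}
Let $S\subset\cN$ be infinite. Then, uniformly in $t\in\cT$ and $n\in S$,
\begin{equation}\label{stab}
n^2\,|B_{S,t}'(t_n)|\asymp p_n(S),
\end{equation}
and each $B_{S,t}'(t_n)$ is a continuous function of $t\in G$. If $1/p_n(S)$ is rapidly decreasing on $S$, then for all $t\in\cT$ and $P\in\cP$,
\begin{equation}\label{expan}
\frac{P(z)}{B_{S,t}(z)}=\sum_{n\in S}\frac{P(t_n)}{B_{S,t}'(t_n)(z-t_n)},\qquad
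\sum_{n\in S}\frac{P(t_n)}{B_{S,t}'(t_n)}=0 .
\end{equation}
\end{lemma}

Lemma~\ref{lm1} is proved in Section~\ref{s3}. An \emph{annihilator at} $t\in\cT$ is a nonzero rapidly decreasing complex sequence $(c_n)_{n\in\cN}$ with $\sum c_nP(t_n)=0$ for all $P\in\cP$. Put
\[
\ell^2_s:=\Big\{(x_n)_{n\in\cN} \ \Big|\ \sum n^{-2s}|x_n|^2<\infty\Big\}.
\]
Let $\Gamma_j$ be the circle $|z|=\pi^2(j+1/2)^2$. Its distance from the gaps and from the points $\pi^2n^2$ tends to infinity with $j$.

For fixed nodes, the next lemma is essentially the discrete $\ell^p$ version of Theorem~\ref{thc} due to Borichev and Sodin \cite{bs}. What we need is that its second condition does not involve $t$.

\begin{lemma}\label{lm2}
Let $t\in\cT$, and let $\cX$ be $\ell^\infty$ or $\ell^2_s$ with $s\in\R$. There is an annihilator $c$ at $t$ with $(c_n/(n\gamma_n))\in\cX$ if and only if $u(S)\in\cX$ for some infinite $S\subset\cN$.
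\end{lemma}

\begin{proof}
By \eqref{u} and \eqref{stab},
\begin{equation}\label{size}
1/|B_{S,t}'(t_n)|\asymp n\gamma_n\,u_n(S),\qquad n\in S .
\end{equation}
If $u(S)\in\cX$, then $1/p_n(S)=\gamma_nu_n(S)/n$ is rapidly decreasing. By \eqref{expan}, the sequence $1/B'_{S,t}(t_n)$, extended by zero outside $S$, is the required annihilator.

Conversely, let $c$ be given. Then $\cN$ is infinite. Put
\[
f(z):=\sum_{n\in\cN}\frac{c_n}{z-t_n},\qquad F:=B_{\cN,t}\,f .
\]
Since $f$ is uniformly bounded on the circles $\Gamma_j$ with $j$ large, $F$ is a nonzero entire function of order at most $1/2$. Also $F(t_n)=c_nB'_{\cN,t}(t_n)$. If $F$ is a polynomial, then $|F(t_n)|$ is bounded away from zero for large $n$, and \eqref{size} gives $u(\cN)\in\cX$.

Otherwise $F$ has infinitely many zeros. Let $z_0$ be one of them, and put $\tilde c_n:=c_n/(t_n-z_0)$ whenever $t_n\ne z_0$. If $z_0$ is not a node, then $\sum\tilde c_n=-f(z_0)=0$. If $z_0=t_m$, then $c_m=0$, and we define $\tilde c_m$ by the condition $\sum\tilde c_n=0$. In both cases, writing $P(z)=P(z_0)+(z-z_0)P_1(z)$ shows that $\tilde c$ is an annihilator. Its Cauchy sum is $f(z)/(z-z_0)$, so the step can be repeated indefinitely.

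Fix $K>0$. After sufficiently many steps we reach an annihilator $c^*$ with $\sum n^K|c_n^*|/\gamma_n<\infty$. Let $w(t_n):=n^{-K}\gamma_n$ for $n\in\cN$, and $w:=0$ elsewhere. The functional $g\mapsto\sum c_n^*g(t_n)$ is bounded and nonzero on $C^0_w$, and it vanishes on $\cP$. Take $B$ from Theorem~\ref{thc}. By Hadamard's theorem and the minimality of the type, $B$ is a constant multiple of $B_{S,t}$ for an infinite $S\subset\cN$. Now \eqref{size} yields $\sum n^{K+1}u_n(S)<\infty$, so $u(S)\in\cX$ if $K$ is large.
\end{proof}

The reduction of McKean and Trubowitz takes the following form. As we need it for every $s$, we prove it in Section~\ref{s4}.

\begin{lemma}\label{lm3}
Let $s\ge-1$ and $q\in M$. The systems $\{X_j\}$ and $\{Y_n\}$ have different closed spans in $H^s$ if and only if there is an annihilator $c$ at $(\lambda_{2n})_{n\in\cN}$ with $(c_n/(n\gamma_n))\in\ell^2_s$.
\end{lemma}

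In other words, spanning in $H^s$ means that $\cP$ is dense in $L^2\big(\sum n^{2s+2}\gamma_n^2\,\delta_{\lambda_{2n}}\big)$. Lemmas~\ref{lm2} and~\ref{lm3} together give a criterion.

\begin{corollary}\label{cor1}
The local fields span in $H^s$ if and only if
\[
\sum_{n\in S}n^{-2s}u_n(S)^2=\infty\quad\text{for every infinite } S\subset\cN .
\]
\end{corollary}

We turn to the other side of the conjecture. A function is called \emph{negligible} if it is $O(|z|^{-k})$ as $z\to-\infty$ for every $k$. The next proof uses Lemmas~\ref{lem4}--\ref{lem7} of Section~\ref{s2}, where the Weyl functions $m_\pm$ and the quantities $\rho_n$, $\kappa_n$ are defined.

\begin{theorem}\label{th1}
For every isospectral set $M$ the following are equivalent:
\begin{enumerate}
\item[(a)] $M$ is quasi-analytic;
\item[(b)] every $q\in M$ whose derivatives of odd order all vanish at $0$ is even;
\item[(c)] $u(S)$ is unbounded for every infinite $S\subset\cN$;
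\item[(d)] the class of all sums $\sum_{n\in\cN}(a_n\cos2\pi nx+b_n\sin2\pi nx)$ with real coefficients $a_n,b_n=O(\gamma_n)$ is quasi-analytic.
\end{enumerate}
\end{theorem}

\begin{proof}
(a)$\Rightarrow$(b). Compare $q(x)$ with $q(-x)$.

(b)$\Rightarrow$(c). Suppose that $u(S)$ is bounded for some infinite $S$. For $\mu\in G$ put $c_n(\mu):=1/B_{S,\mu}'(\mu_n)$ if $n\in S$, and $c_n(\mu):=0$ otherwise. By Lemma~\ref{lm1} and \eqref{size}, $c(\mu)$ is a real annihilator at $\mu$, each $c_n$ is continuous on $G$, and $|c_n(\mu)|\le Cn\gamma_n$ with $C$ independent of $\mu$ and $n$. By Lemma~\ref{lem7}, $\kappa_n(\mu)\asymp n$. Hence there is $\theta>0$ such that
\[
\theta\,|c_n(\mu)|/\kappa_n(\mu)\le\gamma_n/2,\qquad \mu\in G,\ n\in\cN .
\]
Consequently the formula
\[
\Psi_n(\mu):=\frac{\lambda_{2n-1}+\lambda_{2n}}2+\bigg(\frac{\gamma_n^2}4-\frac{\theta^2c_n(\mu)^2}{\kappa_n(\mu)^2}\bigg)^{1/2}
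\]
defines a continuous map $\Psi$ of the compact convex set $G\subset\R^{\cN}$ into itself. By the Schauder--Tychonoff theorem, $\Psi$ has a fixed point $\mu$. It satisfies
\[
\theta^2c_n(\mu)^2=\kappa_n(\mu)^2(\mu_n-\lambda_{2n-1})(\lambda_{2n}-\mu_n),\qquad n\in\cN .
\]
By Lemma~\ref{lem7}, there is $q\in M$ with these Dirichlet eigenvalues and with $\rho_n=\theta c_n(\mu)$. The potential $\tilde q(x):=q(-x)$ has the Weyl functions $\tilde m_\pm=-m_\mp$. Therefore, by \eqref{weyl},
\[
m_\pm-\tilde m_\pm=m_++m_-=-\theta\sum_{n\in\cN}\frac{c_n(\mu)}{z-\mu_n}.
\]
This function is not identically zero, so $q$ is not even. It is negligible by Lemma~\ref{lem5}, so $q$ and $\tilde q$ have the same Taylor series at $0$ by Lemma~\ref{lem6}. Thus (b) fails.

(c)$\Rightarrow$(a). Suppose that distinct $q,\tilde q\in M$ have the same Taylor series at a point, which we may take to be $0$. By Lemma~\ref{lem6}, both differences $m_\pm-\tilde m_\pm$ are negligible. By Lemma~\ref{lm2}, it suffices to find an annihilator at $\mu=(\mu_n)_{n\in\cN}$ which is $O(n\gamma_n)$.

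Let first $\tilde\mu\ne\mu$. By \eqref{weyl} and Lemma~\ref{lem4},
\[
\frac{m_--m_+}{\tilde m_--\tilde m_+}-1=\frac{\tilde D}{D}-1=\prod_{n\in\cN}\frac{z-\tilde\mu_n}{z-\mu_n}-1=\sum_{n\in\cN}\frac{r_n}{z-\mu_n},
\]
where $r\ne0$ and $r_n=O(\gamma_n)$. The left-hand side is negligible, because $\tilde m_--\tilde m_+\sim2|z|^{1/2}$. So $r$ is an annihilator, by Lemma~\ref{lem5}.

Now let $\tilde\mu=\mu$. By Lemma~\ref{lem7}, $\tilde\rho\ne\rho$ and $\rho_n-\tilde\rho_n=O(n\gamma_n)$. By \eqref{weyl}, the sum $\sum(\rho_n-\tilde\rho_n)/(z-\mu_n)$ is negligible. So $\rho-\tilde\rho$ is an annihilator.

(c)$\Leftrightarrow$(d). The class in (d) is linear and translation invariant. One of its members has zero Taylor series at $0$ exactly when
\[
\sum a_n\,n^{2k}=\sum nb_n\,n^{2k}=0,\qquad k=0,1,2,\dots
\]
The real and imaginary parts of an annihilator also annihilate $\cP$. Hence (d) fails if and only if there is an annihilator at $t^0$ which is $O(n\gamma_n)$. It remains to apply Lemma~\ref{lm2}.
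\end{proof}

A set $A$ of positive integers \emph{has a positive density} if the limit of $r^{-1}\#(A\cap[1,r])$ as $r\to\infty$ exists and is positive.

\begin{theorem}\label{th2}
Suppose that the set $\{n\ge1\mid\gamma_n=0\}$ does not have a positive density, and let $s\ge-1$. Then the local fields span in $H^s$ if and only if $M$ is quasi-analytic.
\end{theorem}

\begin{proof}
Call an infinite set $S\subset\cN$ \emph{tempered} if $u_n(S)=O(n^K)$ for some $K$. If no set is tempered, then both properties hold, by Corollary~\ref{cor1} and Theorem~\ref{th1}.

Let $S$ be tempered. For each fixed $m\in\cN\setminus S$,
\begin{equation}\label{add}
u_n(S\cup\{m\})=\frac{u_n(S)}{|1-n^2/m^2|}\asymp n^{-2}u_n(S),\qquad n\in S .
\end{equation}
If $\cN\setminus S$ is infinite, then by adding finitely many points to $S$ we obtain a set $S'$ with $u(S')\in\ell^\infty\cap\ell^2_s$. In this case both properties fail.

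It remains to exclude the case of finite $\cN\setminus S$. In that case $\cN$ is tempered by \eqref{add}, so $1/p_n(\cN)$ is rapidly decreasing. By \eqref{expan} with $P=1$, the function $1/B_{\cN,t^0}(\pi^2\zeta^2)$ is bounded on the line $\operatorname{Im}\zeta=1$. Hence the even entire function of exponential type
\[
Q(\zeta):=\prod_{n\ge1,\ n\notin\cN}\Big(1-\frac{\zeta^2}{n^2}\Big)=\frac{\sin\pi\zeta}{\pi\zeta\,B_{\cN,t^0}(\pi^2\zeta^2)}
\]
tends to zero along this line, and is therefore bounded on $\R$. Since $Q(0)=1$, it is not constant, so its type $\sigma$ is positive. By the Cartwright--Levinson theorem \cite[Lecture 17]{le}, the number of zeros of $Q$ in $(0,r]$ is asymptotic to $\sigma r/\pi$. This contradicts the hypothesis.
\end{proof}

In particular, McKean's conjecture is true when all gaps are open, which is the generic case in $C^\infty(\T)$ (Simon \cite{si}). For arbitrary spectra, note that $\ell^2_s\subset\ell^\infty$ if $s\le0$, and $\ell^\infty\subset\ell^2_s$ if $s>1/2$. Corollary~\ref{cor1} and Theorem~\ref{th1} therefore give the following.

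\begin{corollary}\label{cor2}
If $M$ is quasi-analytic, then the local fields span in $H^s$ for $-1\le s\le0$. If they span in $H^s$ for some $s>1/2$, then $M$ is quasi-analytic.
\end{corollary}

Neither range can be enlarged, as we prove in Section~\ref{s5}.

\begin{theorem}\label{th3}
\textup{(a)} There is an isospectral set which is not quasi-analytic, although the local fields span in $H^s$ for all $s\in[-1,1/2]$.

\textup{(b)} There is a quasi-analytic isospectral set for which the local fields do not span in $H^s$ for any $s>0$.
\end{theorem}

Thus, in $L^2$, one half of the conjecture always holds. The other half holds under the hypothesis of Theorem~\ref{th2} and fails in general.

\section{Auxiliary Results}\label{s2}

We use the classical formulas (see \cite{mt,tr,pt})
\begin{equation}\label{prod}
D(z)=\prod_{n\ge1}\frac{\mu_n-z}{\pi^2n^2},\qquad
\Delta(z)^2-4=-4z\prod_{n\ge1}\frac{(\lambda_{2n-1}-z)(\lambda_{2n}-z)}{\pi^4n^4},
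\end{equation}
\begin{equation}\label{trace}
q(0)=\sum_{n\in\cN}(\lambda_{2n-1}+\lambda_{2n}-2\mu_n).
\end{equation}

\begin{lemma}\label{lem4}
Uniformly in $t\in\cT$, $S\subset\cN$ and $n\in\cN$,
\begin{equation}\label{ratio}
\prod_{m\in S}\frac{t_m}{\pi^2m^2}\asymp1,\qquad
\prod_{m\in S\setminus\{n\}}\frac{t_n-t_m}{\pi^2(n^2-m^2)}\asymp1 .
\end{equation}
For fixed $S$ and $n$, both products are continuous on $G$. If $t,t'\in G$, then
\begin{equation}\label{pf}
\prod_{n\in\cN}\frac{z-t_n'}{z-t_n}=1+\sum_{n\in\cN}\frac{r_n}{z-t_n},\qquad r_n=(t_n-t_n')\,\omega_n,
\end{equation}
where $\omega_n\asymp1$ uniformly in $n,t,t'$. Moreover, $\sum r_n=\sum(t_n-t'_n)$, and the product in \eqref{pf} tends to $1$ uniformly on $\Gamma_j$ as $j\to\infty$.
\end{lemma}

\begin{proof}
We have $t_m=\pi^2m^2+O(1)$ uniformly. So the factors in \eqref{ratio} are $1+O(m^{-2})$ and $1+O(|n^2-m^2|^{-1})$, respectively. The gaps are disjoint compact intervals in $(0,\infty)$, listed in increasing order. Hence all these factors lie in one compact subset of $(0,\infty)$. Their logarithms are therefore $O(m^{-2})$ and $O((n-m)^{-2})$. This gives \eqref{ratio} and, by uniform convergence, the continuity.

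Since $\sum\gamma_n<\infty$, the product in \eqref{pf} tends to $1$ uniformly on $\Gamma_j$. Its residue at $t_n$ is $(t_n-t_n')\omega_n$, where
\[
\omega_n=\prod_{m\in\cN\setminus\{n\}}\frac{t_n-t'_m}{t_n-t_m}.
\]
This is a quotient of two products of the second kind in \eqref{ratio}. Now \eqref{pf} follows from the maximum principle and Liouville's theorem. To find $\sum r_n$, subtract $1$ from both sides of \eqref{pf}, multiply by $z$, and let $z\to-\infty$.
\end{proof}

\begin{lemma}\label{lem5}
Let $t\in\cT$, and let $c\ne0$ be rapidly decreasing. Then $c$ is an annihilator at $t$ if and only if $f(z)=\sum c_n/(z-t_n)$ is negligible.
\end{lemma}

\begin{proof}
For every $k\ge1$,
\[
z^kf(z)=\sum_{j=0}^{k-1}z^{k-1-j}\sum_nc_nt_n^j+\sum_n\frac{c_nt_n^k}{z-t_n},
\]
and the last sum tends to zero as $z\to-\infty$.
\end{proof}

For $z<\min q$, Hill's equation has positive Floquet solutions $\psi_\pm$ with the multipliers $(\Delta\mp\sqrt{\Delta^2-4})/2$. The \emph{Weyl functions} are $m_\pm(z):=\psi_\pm'(0)/\psi_\pm(0)$. Evaluating $y_1+m_\pm y_2$ at $x=1$ gives
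\begin{equation}\label{m}
m_\pm=\frac{-V\mp\sqrt{\Delta^2-4}}{2D}.
\end{equation}
The next two lemmas put well-known facts into the form used above.

\begin{lemma}\label{lem6}
We have $m_\pm(z)\sim\mp|z|^{1/2}$ as $z\to-\infty$. Two potentials $q,\tilde q\in C^\infty(\T)$ have the same Taylor series at $0$ if and only if both differences $m_\pm-\tilde m_\pm$ are negligible.
\end{lemma}

\begin{proof}
Let $z=-k^2$ with $k$ large, and put $\zeta:=\mp k$. The periodic function $m(x):=\psi_\pm'(x)/\psi_\pm(x)$ solves $m'+m^2=q+k^2$. It has no zeros, since $m'$ would be positive at each of them, and its mean has the sign of $\zeta$. At its extrema $m^2=q+k^2$. Hence $m=\zeta+O(1/k)$.

Define
\[
\beta_1:=q/2,\qquad 2\beta_{j+1}:=-\beta_j'-\sum_{i=1}^{j-1}\beta_i\beta_{j-i}.
\]
The function $m^{[l]}:=\zeta+\sum_{j=1}^l\beta_j\zeta^{-j}$ solves the same equation up to an error $O(k^{-l})$. So $\delta:=m-m^{[l]}$ satisfies $\delta'+(m+m^{[l]})\delta=O(k^{-l})$. Evaluating at a maximum of $|\delta|$, we get $\delta=O(k^{-l-1})$.

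Thus the differences $m_\pm-\tilde m_\pm$ are negligible if and only if $\beta_j(0)=\tilde\beta_j(0)$ for all $j$. By induction, $\beta_j$ equals $(-1)^{j-1}2^{-j}q^{(j-1)}$ plus a polynomial in lower derivatives of $q$. The lemma follows.
\end{proof}

\begin{lemma}\label{lem7}
For $q\in M$ put $\rho_n:=V(\mu_n)/D'(\mu_n)$. There are continuous functions $\kappa_n:G\to(0,\infty)$, with $\kappa_n\asymp n$ uniformly, such that $q\mapsto(\mu_n,\rho_n)_{n\in\cN}$ is a bijection of $M$ onto the set of all $(\mu,\rho)\in G\times\R^{\cN}$ satisfying
\begin{equation}\label{oval}
\rho_n^2=\kappa_n(\mu)^2(\mu_n-\lambda_{2n-1})(\lambda_{2n}-\mu_n),\qquad n\in\cN .
\end{equation}
In particular, $\rho_n=O(n\gamma_n)$. Furthermore,
\begin{equation}\label{weyl}
m_++m_-=-\sum_{n\in\cN}\frac{\rho_n}{z-\mu_n},\qquad m_--m_+=\frac{\sqrt{\Delta^2-4}}{D}.
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{prod}, $D$ is determined by $\mu\in G$. The quotient $(\Delta(\mu_n)^2-4)/D'(\mu_n)^2$ equals the right-hand side of \eqref{oval} with
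\[
\kappa_n(\mu)^2:=4\mu_n\prod_{m\in\cN\setminus\{n\}}\frac{(\mu_n-\lambda_{2m-1})(\mu_n-\lambda_{2m})}{(\mu_n-\mu_m)^2}.
\]
Lemma~\ref{lem4} gives the stated properties of $\kappa_n$, and Theorem~\ref{thb} gives the bijection.

The Wronskian identity yields $V(\mu_n)^2=\Delta(\mu_n)^2-4$ for all $n$, so $V/D$ has no poles at the closed gaps. By the standard estimates for $y_1$ and $y_2$ \cite[Chapters 1, 2]{pt}, on $\Gamma_j$ with $j$ large we have
\[
V(z)=O\big(|z|^{-1/2}\mathrm{e}^{|\operatorname{Im}\sqrt z|}\big),\qquad |D(z)|\asymp|z|^{-1/2}\mathrm{e}^{|\operatorname{Im}\sqrt z|}.
\]
Hence the entire function $V/D-\sum\rho_n/(z-\mu_n)$ is constant. By \eqref{m}, $V/D=-(m_++m_-)$, and this tends to zero as $z\to-\infty$ by the proof of Lemma~\ref{lem6}. So the constant is zero, and \eqref{weyl} follows from \eqref{m}.
\end{proof}

\section{Proof of Lemma~\ref{lm1}}\label{s3}

\subsection{}
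Write $B:=B_{S,t}$. For $n\in S$,
\[
\frac{B'(t_n)}{B'_{S,t^0}(\pi^2n^2)}=\prod_{m\in S}\frac{\pi^2m^2}{t_m}\prod_{m\in S\setminus\{n\}}\frac{t_n-t_m}{\pi^2(n^2-m^2)},
\]
and $\pi^2n^2|B'_{S,t^0}(\pi^2n^2)|=p_n(S)$. So \eqref{stab} and the continuity follow from Lemma~\ref{lem4}.

\subsection{}
Let $1/p_n(S)$ be rapidly decreasing. By \eqref{stab}, so is $1/B'(t_n)$. The rest is a classical argument (cf.\ \cite{bs}). The function
\[
H(z):=\frac{P(z)}{B(z)}-\sum_{n\in S}\frac{P(t_n)}{B'(t_n)(z-t_n)}
\]
is entire. The sum is uniformly bounded on the circles $\Gamma_j$ with $j$ large, so $BH$, like $B$, has order at most $1/2$. The same is then true of the entire quotient $H$.

On the imaginary axis the sum tends to zero. There every factor of $B$ has modulus at least $1$, and $S$ is infinite, so $|B|$ grows faster than any power. Thus $H\to0$ along the imaginary axis. The Phragm\'en--Lindel\"of theorem, applied in both half-planes, gives $H\equiv0$.

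This is the first identity in \eqref{expan}. To get the second, replace $P(z)$ by $zP(z)$ and put $z=0$. \qed

\section{Proof of Lemma~\ref{lm3}}\label{s4}

\subsection{}
Since $\lambda_{2n}=\pi^2n^2+O(1)$, variation of constants gives phases $\vartheta_n$ such that, uniformly on $[0,1]$,
\begin{equation}\label{eig}
\frac{\mathrm{d}^j}{\mathrm{d}x^j}\Big(\varphi_n(x)-\sqrt2\sin(\pi nx+\vartheta_n)\Big)=O(n^{j-1})
\end{equation}
for $j=0,1$. Differentiating the equation $\varphi_n''=(q-\lambda_{2n})\varphi_n$ extends \eqref{eig} to every $j$. So the periodic function $\varphi_n^2-1+\cos(2\pi nx+2\vartheta_n)$ has norm $O(n^{j-1})$ in $H^j$ for every integer $j\ge0$. By interpolation,
\[
\big\|n^{-s-1}Y_n-2\pi n^{-s}\sin(2\pi nx+2\vartheta_n)\big\|_{H^s}=O(1/n).
\]
The subtracted functions are orthogonal in $H^s$ and have norms $\asymp1$. Therefore the operator
\[
A:\ell^2(\cN)\to H^s,\qquad Aa:=\sum_{n\in\cN}a_nn^{-s-1}Y_n,
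\]
is the sum of an isomorphic embedding and a Hilbert--Schmidt operator. In particular, its range is closed.

\subsection{}
We show that $A$ is injective. The eigenfunctions for the endpoints of the open gaps have countably many zeros in all. After a translation we may assume that none of them vanishes at $0$. Then $\mu_m$ is interior to $G_m$ for every $m\in\cN$.

Fix $m\in\cN$ and put $y:=y_2(\cdot,\mu_m)$. Since $y(0)=y(1)=0$, the restriction of $y^2$ to $[0,1]$ defines an element of $H^1$. Also $y'(1)^2\ne1$, because $|y'(1)+1/y'(1)|=|\Delta(\mu_m)|>2$. The Wronskian $W:=\varphi_ny'-\varphi_n'y$ satisfies
\[
(W^2)'=(\lambda_{2n}-\mu_m)\big(\varphi_n^2\,(y^2)'-(\varphi_n^2)'\,y^2\big).
\]
Integrating over $[0,1]$, we obtain
\begin{equation}\label{pair}
\int_0^1Y_n\,y^2\dd x=\frac{y'(1)^2-1}2\cdot\frac{\varphi_n(0)^2}{\mu_m-\lambda_{2n}} .
\end{equation}

Suppose that $Aa=0$. The series for $Aa$ converges in $H^{-1}$, so it can be paired with $y^2$ term by term. By \eqref{pair}, the function
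\[
h(z):=\sum_{n\in\cN}\frac{a_nn^{-s-1}\varphi_n(0)^2}{z-\lambda_{2n}}
\]
vanishes at every $\mu_m$, $m\in\cN$. The numerators are bounded, so $h=O(j^{-1}\log j)$ on $\Gamma_j$. By Lemma~\ref{lem4}, the entire function $h(z)\prod_{n\in\cN}(z-\lambda_{2n})/(z-\mu_n)$ tends to zero uniformly on $\Gamma_j$. Hence $h\equiv0$. As $\varphi_n(0)\neq0$, we get $a=0$.

Thus $A$ is an isomorphism of $\ell^2(\cN)$ onto the closed span of $\{Y_n\}$ in $H^s$.

\subsection{}
Let $D_x$ and $\mu_n(x)$ correspond to the potential $q(x+\cdot)$. For $n\in\cN$ choose a second solution $\chi$ at $\lambda_{2n}$ with $\varphi_n\chi'-\varphi_n'\chi=1$. Then
\[
\varphi_n(x+1)=\pm\varphi_n(x),\qquad \chi(x+1)=\pm\chi(x)+d_n\varphi_n(x),
\]
with the same sign and some constant $d_n$. Hence
\[
D_x(\lambda_{2n})=\varphi_n(x)\chi(x+1)-\chi(x)\varphi_n(x+1)=d_n\varphi_n(x)^2 .
\]

Apply \eqref{pf} with $t_n=\lambda_{2n}$ and $t_n'=\mu_n(x)$. By \eqref{prod}, the product there is $D_x(z)$ divided by a function independent of $x$. So its residues have the form $r_n(x)=e_n\varphi_n(x)^2$ with constants $e_n$.

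At a zero $x$ of the eigenfunction for $\lambda_{2n-1}$ we have $\mu_n(x)=\lambda_{2n-1}$. Thus $\max_xr_n(x)\asymp\gamma_n$ by Lemma~\ref{lem4}. Since $\max\varphi_n^2\asymp1$ by \eqref{eig}, it follows that
\begin{equation}\label{en}
e_n\asymp\gamma_n,\qquad n\in\cN .
\end{equation}

By \eqref{eig} and \eqref{en}, the series $R_k:=\sum e_n\lambda_{2n}^k\varphi_n^2$, $k\ge0$, converge in $C^\infty(\T)$. Lemma~\ref{lem4} and \eqref{trace} give
\[
R_0(x)=\sum_{n\in\cN}(\lambda_{2n}-\mu_n(x))=\tfrac12q(x)+\mathrm{const},
\]
so $R_0'=Jg_0$. Direct differentiation gives $J\varphi_n^2=\lambda_{2n}(\varphi_n^2)'$, so $R_{k+1}'=JR_k$. By induction, $R_k-g_{k+1}$ is a linear combination of $g_0,\dots,g_k$. Therefore
\[
\operatorname{span}\{X_j\}_{j\ge1}=\operatorname{span}\{R_k'\}_{k\ge0}=A\,\big\{\big(n^{s+1}e_nP(\lambda_{2n})\big)_{n\in\cN}\ \big|\ P\in\cP\ \text{real}\big\}.
\]

Consequently the two closed spans differ if and only if some nonzero $a\in\ell^2(\cN)$ is orthogonal to all the sequences in braces. This says that $c_n:=a_nn^{s+1}e_n$ is an annihilator. By \eqref{en}, the condition $a\in\ell^2$ is equivalent to $(c_n/(n\gamma_n))\in\ell^2_s$. \qed

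\section{Proof of Theorem~\ref{th3}}\label{s5}

\subsection{}
We first choose the set of open gaps. For $r,x\ge0$ put
\[
\nu(r):=\int_{1/2}^1r^\alpha\dd\alpha,\qquad v(x):=\pi\int_{1/2}^1x^\alpha\cot\frac{\pi\alpha}2\dd\alpha,
\]
and let
\[
\cN:=\{n\ge1\mid\lfloor\nu(n)\rfloor>\lfloor\nu(n-1)\rfloor\}.
\]
We have $\nu(r)\le\sqrt r/2$ on $[0,1]$ and $0<\nu'\le1/2$ on $[1,\infty)$. Hence $1\notin\cN$, and the function $\delta(r):=\#(\cN\cap[0,r])-\nu(r)$ satisfies
\begin{equation}\label{count}
|\delta(r)|\le2\min(1,\sqrt r\,).
\end{equation}
Since $\nu(r)=(r-\sqrt r)/\log r$, the set $\cN$ has density zero, and
\begin{equation}\label{div}
\sum_{n\in\cN}1/n=\infty .
\end{equation}

Let $E(\zeta):=\prod_{n\in\cN}(1-\zeta^2/n^2)$. We claim that
\begin{equation}\label{Eest}
\log|E(x+\mathrm{i})|=v(x)+O(\log x),\qquad x\ge2 .
\end{equation}
For $\operatorname{Im}\zeta>0$ we have the classical integral
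\[
\int_0^\infty\log\Big(1-\frac{\zeta^2}{r^2}\Big)\dd\nu(r)=\pi\int_{1/2}^1\frac{(-\mathrm{i}\zeta)^\alpha}{\sin(\pi\alpha/2)}\dd\alpha .
\]
The right-hand side has real part $v(x)$ at $\zeta=x$, and its derivative is bounded for $|\zeta|\ge1$. So its real part at $\zeta=x+\mathrm{i}$ is $v(x)+O(1)$. Integrating by parts and using \eqref{count}, we see that this real part differs from $\log|E(\zeta)|$ by at most
\[
\int_0^\infty\frac{4\min(1,\sqrt r\,)\,|\zeta|^2}{r\,|r^2-\zeta^2|}\dd r=O(\log x).
\]
For the last bound, split the integral at $1$, $x/2$ and $2x$. This proves \eqref{Eest}.

For distinct positive integers $m$ and $n$,
\[
\frac{|m^2-(n+\mathrm{i})^2|^2}{|m^2-n^2|^2}=\Big(1+\frac1{(m-n)^2}\Big)\Big(1+\frac1{(m+n)^2}\Big).
\]
Since also $|1-(n+\mathrm{i})^2/n^2|\asymp1/n$, we get $p_n(\cN)\asymp n|E(n+\mathrm{i})|$. Hence
\begin{equation}\label{pest}
\log p_n(\cN)=v(n)+O(\log n),\qquad n\in\cN .
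\end{equation}

\subsection{}
Let $(U_n)_{n\in\cN}$ be any sequence with $1/n\le U_n\le n$. Define
\[
\gamma_n:=\frac n{U_n\,p_n(\cN)}\quad(n\in\cN),\qquad\gamma_n:=0\quad(n\notin\cN).
\]
This sequence is rapidly decreasing, by \eqref{pest} and the inequality $v(x)\ge v(1)\sqrt x$ for $x\ge1$. By Theorem~\ref{tha}, there is an isospectral set $M$ with these gap lengths. For this set, $u_n(\cN)=U_n$.

We claim that $\cN\setminus S$ is finite for every tempered $S\subset\cN$. Put $B:=B_{S,t^0}$. By \eqref{size} and \eqref{pest}, there is $K\ge0$ such that
\[
1/|B'(\pi^2n^2)|\le n^K\mathrm{e}^{-v(n)},\qquad n\in S .
\]
Let $z=\pi^2(x+\mathrm{i})^2$ with $x$ large. Then $|z|\ge\pi^2x^2$ and $|z-\pi^2n^2|\ge1$ for all $n$. So \eqref{expan} with $P(z)=z^k$ gives
\begin{equation}\label{Bk}
\frac1{|B(z)|}\le\sum_{n\in S}n^K\mathrm{e}^{-v(n)}\Big(\frac nx\Big)^{2k},\qquad k=0,1,2,\dots
\end{equation}

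The function $v$ is convex in $\log x$. Hence $v(n)\ge v(x)+\tau\log(n/x)$, where $\tau:=xv'(x)$ tends to infinity with $x$. Choose the integer $k\ge0$ so that $\tau-2<2k+K+2\le\tau$. Then
\[
n^{K+2}\,\mathrm{e}^{-v(n)}(n/x)^{2k}\le\mathrm{e}^{-v(x)}\,n^{2k+K+2-\tau}\,x^{\tau-2k}\le\mathrm{e}^{-v(x)}x^{K+4},
\]
and \eqref{Bk} yields $1/|B(z)|\le2x^{K+4}\mathrm{e}^{-v(x)}$.

Together with \eqref{Eest} and symmetry in $x$, this shows that the entire function
\[
\frac{E(\zeta)}{B(\pi^2\zeta^2)}=\prod_{n\in\cN\setminus S}\Big(1-\frac{\zeta^2}{n^2}\Big)
\]
has at most polynomial growth on the line $\operatorname{Im}\zeta=1$. It has minimal exponential type, because $\cN$ has density zero. By the Phragm\'en--Lindel\"of theorem it is a polynomial, which proves the claim.

\subsection{}
By the claim and \eqref{add}, if $u(S)$ belongs to $\ell^\infty$ or to $\ell^2_s$ for some infinite $S$, then $u(\cN)$ belongs to the same space. So the criteria of Theorem~\ref{th1} and Corollary~\ref{cor1} need to be tested only for $S=\cN$. That is, $M$ is quasi-analytic if and only if $(U_n)$ is unbounded, and the local fields span in $H^s$ if and only if
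\[
\sum_{n\in\cN}n^{-2s}U_n^2=\infty .
\]

For (a), take $U_n\equiv1$. This sequence is bounded, and by \eqref{div} the series diverges for every $s\le1/2$.

For (b), choose $n_1<n_2<\dots$ in $\cN$ with $n_j\ge2^j$. Put $U_{n_j}:=j$, and $U_n:=1/n$ for all other $n\in\cN$. This sequence is unbounded, and the series converges for every $s>0$. \qed

\end{document}
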